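\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\Delta}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Koszul complexes and radical initial ideals}
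\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does a square-free degrevlex initial ideal force a generalised
Cohen-Macaulay domain to be Cohen-Macaulay with negative $a$-invariant?
Constantinescu, De Negri and Varbaro deduced this from the Conca-Varbaro
theorem on square-free degenerations. We give a direct proof by filtering a
finite-dimensional Koszul complex, and we reprove the Conca-Varbaro theorem on
the way. With one more lemma, the same computation settles their conjecture on
Gröbner smoothings for every monomial order and over every field.
\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of $S=\KK[x_1,\dots,x_n]$, where $\KK$ is a
field, and fix a monomial order. The monomials outside $\init(I)$ form a basis
of both $S/I$ and its Gröbner degeneration $S/\init(I)$, and the two
multiplication tables differ only by lower order terms. If $\init(I)$ is
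square-free, it is the Stanley-Reisner ideal $I_\D$ of a simplicial complex
$\D$, and one may ask how the singularities of $S/I$ constrain $\D$.
Constantinescu, De Negri and Varbaro proposed the following answer.

\begin{conjecture}[{\cite[Conjecture 2]{CDV20}}]\label{conj}
Give $S$ the standard grading. If $I$ is prime, $\Proj S/I$ is a nonsingular
variety and $\init(I)$ is square-free, then $S/\init(I)$ is Cohen-Macaulay and
its $a$-invariant is negative.
\end{conjecture}

Their main theorem \cite[Theorem 3.3, Corollary 3.4]{CDV20} proves more than
this for degrevlex orders: any positive grading is allowed, and $S/I$ need only
be generalised Cohen-Macaulay. This generality is what makes the result
applicable to algebras with straightening laws (ASL).

The proof in \cite{CDV20} observes that $\D$ is a cone, and then invokes
Hochster's formula and the theorem of Conca and Varbaro \cite{CV20}, by which
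the local cohomology modules of $S/I$ and $S/I_\D$ have the same Hilbert
functions. The difficulty lies in this last theorem. It is proved by
homogenising $I$, showing that the special fibre of the resulting family is
cohomologically full, and adapting work of Kollár and Kovács \cite{KK20} to
deduce that the Ext modules of the family are flat over the base. The later
treatments in \cite{Cid21,DMN22} also go through the local cohomology or Ext
modules of this family.

Our purpose is to replace this whole chain of results by linear algebra. In a
fixed degree, the Koszul complex of $x_1^N,\dots,x_n^N$ on $S/I$ contains a copy
of Hochster's simplicial cochains. Their differential is the simplicial one up
to error terms, and the weight of these errors tends to $-\infty$ as $N$ grows.
The part of low weight is exact, so the errors do not matter. We obtain the
following.
\begin{enumerate}[1.]
\item Hochster's formula holds for $S/I$ itself (Theorem \ref{t:formula}). The
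proof uses only a weight vector, the division algorithm, and the description of
local cohomology as a limit of Koszul cohomology.
\item The main theorem of \cite{CDV20} follows in a few lines
(Theorem \ref{t:main} and Corollary \ref{c:degrevlex}).
\item Conjecture \ref{conj} holds over every field (Theorem \ref{t:smooth}).
\end{enumerate}

The third item is not needed for the first two. It uses the trace map of
coherent duality, and it recovers at once the results of \cite{CDV20} on
complete intersections, elliptic curves and leafless graphs. Since that paper,
the conjecture has been proved for smooth curves by Huang, Tarasova, Varbaro and
Witt \cite{HTVW25}. Ramkumar \cite{Ram26} proved it in characteristic zero, even
for varieties with rational singularities, using mixed Hodge structures and
deformations of Du Bois singularities. We know of no earlier proof of the full
conjecture in positive characteristic.

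Several of the ingredients are borrowed. The cone argument in
Theorem \ref{t:main} is that of \cite{CDV20}. The cancellation in multidegrees
with a positive entry comes from the proof of Hochster's formula
\cite[Section 5.3]{BH93}. Studying square-free monomial ideals through powers of
the variables goes back to Lyubeznik \cite{Lyu84}, and the principle that
classes represented by constants survive deformation goes back to Du Bois and
Jarraud \cite{DJ74}. In Section \ref{sec:arbitrary}, the trace is used in the
manner of \cite{LT81,CR11}, on a graph closure which also appears in
\cite{Ram26}.

\section{The formula}\label{sec:formula}

Let $S$ carry any positive grading, and put $\mm=(x_1,\dots,x_n)$ and
$[n]=\{1,\dots,n\}$. Throughout, $I\subset\mm$ is a homogeneous ideal with
square-free initial ideal, $R=S/I$, and
\[
\D=\{F\subset[n] : x_F\notin\init(I)\},\qquad\text{where }x_F=\prod_{i\in F}x_i .
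\]
Thus $\init(I)=I_\D$. A monomial is \emph{standard} if it is not in $I_\D$, that
is, if its support belongs to $\D$. The standard monomials form a $\KK$-basis of
$R$; in particular $R$ and $S/I_\D$ have the same Krull dimension.

The ring $R$ is \emph{Cohen-Macaulay} if $H^i_\mm(R)$ vanishes for $i<\dim R$,
and \emph{generalised Cohen-Macaulay} if these modules have finite length. It has
\emph{negative $a$-invariant} if $H^{\dim R}_\mm(R)_j=0$ for all $j\ge0$.

For $a\in\ZZ^n$, let $\deg a$ be the degree of the Laurent monomial $x^a$, and
let $\supp a=\{i:a_i\ne0\}$. We write $a\le0$ if $a$ has no positive entry.

Any finitely many inequalities in a monomial order are realised by an integral
weight vector \cite[Lemma 3.1.1]{HH11}. So we may fix $w\in\ZZ^n$ such that, in
each element of the reduced Gröbner basis of $I$, the initial monomial has
strictly larger \emph{weight} $w(x^a)=w\cdot a$ than all the other monomials.
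This basis is homogeneous, so after subtracting from $w$ a large multiple of
$(\deg x_1,\dots,\deg x_n)$ we may assume that all $w_i$ are negative. Then
\begin{equation}\label{eq:sign}
a\le0\implies w\cdot a\ge0 .
\end{equation}

\begin{lemma}\label{l:drop}
For $k\ge0$, every monomial $u\in(I_\D)^k$ is equal in $R$ to a linear
combination of standard monomials of the same degree and of weight at most
$w(u)-k$.
\end{lemma}
\begin{proof}
Write $u=u'\init(g_1)\cdots\init(g_k)$ with $g_1,\dots,g_k$ in the reduced
Gröbner basis. Replacing each $\init(g_l)$ by $\init(g_l)-g_l$ lowers the weight
by at least $k$ in total. Now apply the division algorithm, whose steps never
raise the weight.
\end{proof}

Let $\CF$ be a family of subsets of $[n]$ which contains every set lying between
two of its members. The \emph{complex of $\CF$} has a $\KK$-basis
$(e_F)_{F\in\CF}$, with $e_F$ in cohomological degree $|F|$, and differential
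\[
de_F=\sum_{i\notin F}\varepsilon(i,F)\,e_{F\cup i},\qquad
\varepsilon(i,F)=(-1)^{|\{l\in F\,:\,l<i\}|},
\]
where terms with $F\cup i\notin\CF$ are omitted. We denote by $C_G$ the complex
of $\{F\in\D:F\supset G\}$. In particular
$H^i(C_\emptyset)=\widetilde H^{i-1}(\D;\KK)$, so $C_\emptyset$ is exact if and
only if $\D$ is acyclic over $\KK$.

\begin{lemma}\label{l:cone}
Suppose that some $v\in[n]$ satisfies $F\setminus v\in\CF\iff F\cup v\in\CF$ for
all $F$. Then the complex of $\CF$ is exact.
\end{lemma}
\begin{proof}
Put $h(e_F)=\varepsilon(v,F)e_{F\setminus v}$ if $v\in F$, and $h(e_F)=0$
otherwise. This is the usual contraction of a cone: $dh+hd$ is the identity.
\end{proof}

\begin{theorem}\label{t:formula}
For $j\in\ZZ$, let $A_j$ be the finite set $\{a\in\ZZ^n: a\le0,\ \deg a=j\}$.
Then, for every $i$,
\[
H^i_\mm(R)_j\;\cong\;\bigoplus_{a\in A_j}H^i(C_{\supp a}).
\]
\end{theorem}
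\begin{proof}
Let $N\ge1$ be so large that $N+a_l>w\cdot a$ for all $a\in A_j$ and $l\in[n]$.
Let $V_N$ be the degree $j$ part of the Koszul cochain complex
$\bigoplus_F Re_F$ of $x_1^N,\dots,x_n^N$, graded by $\deg e_F=-N\deg x_F$. It is
finite-dimensional, and it is spanned by the \emph{symbols}
\[
[a,F]=x^ax_F^N\,e_F,
\]
defined whenever $a\in\ZZ^n$ has degree $j$ and $x^ax_F^N$ is a monomial of $S$.
The differential is
\[
d[a,F]=\sum_{l\notin F}\varepsilon(l,F)\,[a,F\cup l].
\]
Under the maps $V_N\to V_{N+1}$, $[a,F]\mapsto[a,F]$, the direct limit is the
degree $j$ part of the \v Cech complex of $R$, in which $[a,F]$ becomes
$x^a\in R_{x_F}$. Hence $H^i_\mm(R)_j=\varinjlim H^i(V_N)$; see
\cite[Section 3.5]{BH93}.

Give $[a,F]$ the weight $w\cdot a$, and call it standard if $x^ax_F^N$ is
standard. The standard symbols form a basis of $V_N$. By Lemma \ref{l:drop},
every other symbol is a combination of standard ones of strictly smaller weight.
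Consider the subcomplexes $L\subset M\subset V_N$ given by
\[
L=\big\langle\,[a,F] : w\cdot a<0\,\big\rangle,\qquad
M=L+\big\langle\,[a,F] : a\in A_j\,\big\rangle .
\]
The standard symbols of negative weight form a basis of $L$.

\smallskip\noindent
\emph{Step 1: $M/L=\bigoplus_{a\in A_j}C_{\supp a}$.}
Let $a\in A_j$, so that $w\cdot a\ge0$ by \eqref{eq:sign}. By the choice of $N$,
the symbol $[a,F]$ is defined exactly when $F\supset\supp a$, and then
$x^ax_F^N$ has support $F$ and is divisible by $x_F^{\,w\cdot a+1}$. If $F\in\D$,
then $[a,F]$ is a basis element of $V_N$ outside $L$. If $F\notin\D$, then
Lemma \ref{l:drop} with $k=w\cdot a+1$ gives $[a,F]\in L$. The formula for $d$
now gives the claim.

\smallskip\noindent
\emph{Step 2: $L$ and $V_N/M$ are exact.}
Each has as a basis the standard symbols $[a,F]$ with $a$ in a certain set of
exponents: those with $w\cdot a<0$ for $L$, and those with $w\cdot a\ge0$ and
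$a\notin A_j$ for $V_N/M$. In both cases every such $a$ has a positive entry.
Filter either complex by weight. Nonstandard symbols vanish in the associated
graded complex, which is therefore the direct sum, over these $a$, of the
complexes of
\[
\CF_a=\{F\subset[n] : x^ax_F^N\text{ is a standard monomial}\}.
\]
If $a_v>0$, then $x_v$ has positive exponent in $x^ax_F^N$ whether or not
$v\in F$. As being standard depends only on the support of a monomial,
Lemma \ref{l:cone} applies to $\CF_a$. The filtration is finite, so the claim
follows.

\smallskip
By Step 2, the maps $M/L\leftarrow M\to V_N$ induce isomorphisms in cohomology.
The map $V_N\to V_{N+1}$ respects $L$ and $M$, and on $M/L$ it is the identity of
the complex in Step 1. Passing to the limit proves the theorem.
\end{proof}

The right hand side depends only on $\D$, and the theorem applies to $I_\D$ as
well as to $I$. So we have reproved the equality
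$\dim_\KK H^i_\mm(R)_j=\dim_\KK H^i_\mm(S/I_\D)_j$ of \cite{CV20}.

\begin{corollary}\label{c:criterion}
If $R$ is generalised Cohen-Macaulay and $\D$ is acyclic over $\KK$, then $R$
and $S/I_\D$ are Cohen-Macaulay with negative $a$-invariant.
\end{corollary}
\begin{proof}
A nonempty set $G$ is the support of infinitely many $a\le0$. For $i<\dim R$ the
space $H^i_\mm(R)$ is finite-dimensional, so $H^i(C_G)=0$ for all such $G$.
Moreover $C_\emptyset$ is exact, and it is the only complex which contributes to
degrees $j\ge0$. By Theorem \ref{t:formula}, the local cohomology of both rings
thus vanishes whenever $i<\dim R$ or $j\ge0$.
\end{proof}

\begin{remark}\label{r:byproducts}
We record two by-products of the proof of Theorem \ref{t:formula}.
\begin{enumerate}[(i)]
\item Every class comes from $M$, and $A_0=\{0\}$. So each class in
$H^i_\mm(R)_0$ is represented by a \v Cech cocycle $(f_F)_{|F|=i}$ in which $f_F$
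is a combination of Laurent monomials of $S_{x_F}$ of degree $0$ and weight at
most $0$.
\item In characteristic $p>0$, the Frobenius action on $H^i_\mm(R)$ is induced by
$\lambda[a,F]\mapsto\lambda^p[pa,F]$, with $(N,j)$ replaced by $(pN,pj)$. This map
respects $L$ and $M$. On $M/L$ it sends the summand of $a$ to that of $pa$,
raising coefficients to the $p$th power. Since $C_{\supp a}$ is defined over
$\mathbb F_p$, this is injective in cohomology. So $R$ is $F$-injective, as is
known from \cite[Corollary 4.11]{KV23}.
\end{enumerate}
\end{remark}

\begin{remark}\label{r:discard}
If $x_i\in I$, we may pass to the polynomial ring $S'$ in the other variables,
with the ideal $I\cap S'$ and the restricted order. This changes neither $R$ nor
$S/I_\D$, and a degrevlex order stays degrevlex. So we are free to assume that
$I$ contains no variable.
\end{remark}

\section{Reverse lexicographic degenerations}\label{sec:revlex}

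The grading is still an arbitrary positive one. The following notion is taken
from \cite[Definition 3.1]{CDV20}; we only need the condition for homogeneous
polynomials.

\begin{definition}
We call a monomial order \emph{$x_n$-addicted} if every homogeneous polynomial
whose initial monomial is a multiple of $x_n$ is itself a multiple of $x_n$.
\end{definition}

The basic example is a degrevlex order with last variable $x_n$.

\begin{theorem}[{\cite[Theorem 3.3]{CDV20}}]\label{t:main}
Suppose that $\init(I)$ is square-free for an $x_n$-addicted order, that $x_n$ is
a nonzerodivisor on $R=S/I$, and that $R$ is generalised Cohen-Macaulay. Then
$S/\init(I)$ and $R$ are Cohen-Macaulay with negative $a$-invariant.
\end{theorem}
\begin{proof}
Let $F\in\D$ with $n\notin F$. If $F\cup n\notin\D$, then $x_nx_F=\init(f)$ for
some homogeneous $f\in I$. The hypotheses give $f=x_ng$ with $g\in I$, so
$x_F=\init(g)\in I_\D$, which is absurd. Thus $\D$ is a cone with apex $n$. It is
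acyclic by Lemma \ref{l:cone}, and Corollary \ref{c:criterion} applies.
\end{proof}

To pass to rational and $F$-rational singularities we use the same two general
criteria as \cite{CDV20}. Let $T$ be a finitely generated, positively graded
normal domain over $T_0=\KK$ which is Cohen-Macaulay with negative $a$-invariant.
\begin{enumerate}[(a)]
\item In characteristic zero, if the punctured spectrum of $T$ has rational
singularities, then so does $T$ \cite[Theorem 2.2]{Wat83}.
\item In positive characteristic, if $T$ is $F$-injective and its punctured
spectrum is $F$-rational, then $T$ is $F$-rational. See \cite[Theorem 2.8]{FW89}
for isolated singularities and \cite[Theorem 5.49]{Kol18} for the general case.
\end{enumerate}

\begin{corollary}[{\cite[Corollary 3.4]{CDV20}}]\label{c:degrevlex}
Suppose that $I\ne\mm$ is prime and has a square-free degrevlex initial ideal.
\begin{enumerate}[\upshape (i)]
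\item If $R$ is generalised Cohen-Macaulay, then both $S/\init(I)$ and $R$ are
Cohen-Macaulay with negative $a$-invariant.
\item If $\operatorname{char}\KK=0$ and the punctured spectrum of $R$ has
rational singularities, then so does $R$.
\item If $\operatorname{char}\KK>0$ and the punctured spectrum of $R$ is
$F$-rational, then so is $R$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Remark \ref{r:discard} we may assume that the last variable $x_n$ is nonzero
in the domain $R$. Then (i) is a case of Theorem \ref{t:main}.

In (ii) and (iii) the punctured spectrum of $R$ is normal and Cohen-Macaulay. So
the domain $R$ is generalised Cohen-Macaulay, and (i) applies. If $\dim R=1$, the
cone $\D$ is a point and $R=\KK[x_n]$. Otherwise $R$ is normal by Serre's
criterion, and we conclude by (a), or by (b) and
Remark \ref{r:byproducts}\,(ii).
\end{proof}

A graded ASL over a field is presented by an ideal with a square-free degrevlex
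initial ideal. So the corollary applies to every graded ASL domain of positive
dimension, which is \cite[Corollary 3.7]{CDV20}.

\section{Gröbner smoothings for arbitrary monomial orders}\label{sec:arbitrary}

In this section $S$ has the standard grading. For a general order, $\D$ need not
be a cone. We prove that it is acyclic by showing that, on a nonsingular variety,
the cocycles of Remark \ref{r:byproducts}\,(i) are coboundaries.

\subsection{Cocycles of nonpositive weight}
For a normal variety $Y$ over a perfect field, let $\omega_Y$ be the sheaf of
rational forms of top degree with no pole along any prime divisor. Let
$\pi\colon Y\to Z$ be a projective birational morphism onto a smooth
quasi-projective variety, and let $\CL$ be a line bundle on $Z$. Coherent duality
provides \emph{trace maps}
\begin{equation}\label{eq:trace}
H^q(Y,\omega_Y\otimes\pi^*\CL)\longrightarrow H^q(Z,\omega_Z\otimes\CL),
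\end{equation}
which commute with restriction to open subsets of $Z$, and which are the obvious
identifications over an open set where $\pi$ is an isomorphism. Indeed,
$\omega_Y$ is the lowest cohomology sheaf of $\pi^!\omega_Z$, and one composes
$R\pi_*\omega_Y\to R\pi_*\pi^!\omega_Z\to\omega_Z$; see
\cite[Chapter III]{Har66} and \cite[Chapter 3]{Con00}. This holds in every
characteristic, and $Y$ need not be Cohen-Macaulay.

The ring $B$ in the next lemma only serves to handle imperfect fields $\KK$. If
$\KK$ is perfect, one can take $B=k=\KK$.

\begin{lemma}\label{l:trace}
Let $B$ be a finitely generated algebra over a perfect field $k$. Let
$X\subset\PP^{n-1}_B$ be an integral closed subscheme, smooth over $k$, on which
no $x_i$ vanishes identically. Let $w\in\ZZ^n$ satisfy $w_n<w_i$ for all $i<n$.
For $q\ge1$, let $(f_F)_{|F|=q+1}$ be a \v Cech cocycle of $\CO_X$ for the cover
by the sets $\{x_i\ne0\}$. Suppose that each $f_F$ is a $B$-linear combination of
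Laurent monomials $x^a$ with
\[
\deg a=0,\qquad a_i\ge0\ \text{ for } i\notin F,\qquad w\cdot a\le0 .
\]
Then its class $\alpha\in H^q(X,\CO_X)$ is zero.
\end{lemma}
\begin{proof}
Put $Z=X\times_k\Spec k[t]$, $D=\{t=0\}$ and $Z^\circ=Z\setminus D$. Consider the
morphism
\[
Z^\circ\to\PP^{n-1}_k,\qquad [y_1:\dots:y_n]=[t^{w_1}x_1:\dots:t^{w_n}x_n],
\]
and let $Y$ be the normalisation of the closure of its graph in
$Z\times\PP^{n-1}_k$. The projection $\pi\colon Y\to Z$ is projective and
birational. It is an isomorphism over $Z^\circ$ and, as $Z$ is normal, over the
generic point of $D$. Let $D'\subset Y$ be the strict transform of $D$.

Let $Y_F\subset Y$ be the open set where $y_i\ne0$ for all $i\in F$. Since
$x^a=t^{-w\cdot a}y^a$, the function $f_F$ is regular on $Y_F$. Since $w_n$ is
smaller than the other weights, $D'$ maps to the point $[0:\dots:0:1]$. Hence
$Y_F$ is disjoint from $D'$ whenever $|F|\ge2$.

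We claim that, for a local section $\eta$ of $\omega_Z$, the form $\pi^*\eta/t$
has no pole along any prime divisor $E\ne D'$. This is clear unless $t$ vanishes
on $E$. In that case $\pi(E)=W\times\{0\}$ for a proper subvariety $W$ of $X$.
As $k$ is perfect, $W$ is generically smooth, so near its generic point $X$ has
étale coordinates $z_1,\dots,z_m$ with $z_1$ vanishing on $W$. It suffices to
treat the local generator $\eta=dt\wedge dz_1\wedge\dots\wedge dz_m$, for which
\[
\frac{\eta}{t}=z_1\cdot\Big(\frac{dt}{t}\wedge\frac{dz_1}{z_1}\Big)
\wedge dz_2\wedge\dots\wedge dz_m .
\]
Let $s$ be a uniformiser of $\CO_{Y,E}$. Each of $dt/t$ and $dz_1/z_1$ is the sum
of an integer multiple of $ds/s$ and a form regular along $E$. Their wedge
product therefore has at most a simple pole along $E$, and the factor $z_1$
cancels it. This proves the claim.

Take $\CL=\omega_Z(D)^{-1}$, so that $\omega_Z\otimes\CL=t\CO_Z$. Then
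$\CG=\omega_Y\otimes\pi^*\CL$ is the sheaf of rational functions $f$ such that
$f\cdot\pi^*\eta/t$ has no poles, for $\eta$ a local generator of $\omega_Z$. By
the claim, $\CG$ contains $\CO_Y$ away from $D'$. So $(f_F)$ is a \v Cech cocycle
of $\CG$ for the cover of $Y$ by the sets $\{y_i\ne0\}$. Over $Z^\circ$ its class
restricts to
\[
\alpha\otimes1\in H^q(X,\CO_X)\otimes_kk[t,t^{-1}]=H^q(Z^\circ,\CO_{Z^\circ}).
\]
Applying \eqref{eq:trace}, we see that $\alpha\otimes1$ is also the restriction
of an element of
\[
H^q(Z,t\CO_Z)=H^q(X,\CO_X)\otimes_ktk[t].
\]
Comparing coefficients of $t^0$ gives $\alpha=0$.
\end{proof}

\subsection{Nonsingular varieties}
Here nonsingular means that all local rings are regular. We do not assume
smoothness over $\KK$.

\begin{theorem}\label{t:smooth}
Let $\KK$ be any field, and let $I\ne\mm$ be a homogeneous prime ideal such that
$X=\Proj R$ is nonsingular. If $\init(I)=I_\D$ for some monomial order, then $\D$
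is acyclic over $\KK$, and $R$ and $S/I_\D$ are Cohen-Macaulay with negative
$a$-invariant.
\end{theorem}
\begin{proof}
The domain $R$ is regular on its punctured spectrum, hence generalised
Cohen-Macaulay. By Corollary \ref{c:criterion} it suffices to prove that $\D$ is
acyclic.

Acyclicity over $\KK$ depends only on the characteristic, and regularity descends
along field extensions. Replacing $\KK$ by the subfield generated by the
coefficients of the reduced Gröbner basis, we may thus assume that $\KK$ is
finitely generated over its prime field $k$. By Remark \ref{r:discard} we may
assume that $I$ contains no variable. Number the variables so that
$x_1>\dots>x_n$, and include these inequalities among those realised by $w$. The
grading is standard, so $w_1>\dots>w_n$ still holds after the normalisation made
in Section \ref{sec:formula}.

By Theorem \ref{t:formula}, we have to show that $H^i_\mm(R)_0=0$ for all $i$.
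This is clear for $i=0$. For $i\ge1$, represent a class by a cocycle $(f_F)$ as
in Remark \ref{r:byproducts}\,(i).

If $i=1$, the components of the cocycle are all the same rational function. A
monomial $x^a$ of $f_{\{n\}}$ has $a_l\ge0$ for $l<n$ and
$\sum_{l<n}(w_l-w_n)a_l=w\cdot a\le0$, which forces $a=0$. So this function is
constant, and the cocycle is a coboundary.

If $i\ge2$, then $H^i_\mm(R)_0=H^{i-1}(X,\CO_X)$. Choose a finitely generated
$k$-subalgebra $B\subset\KK$ which has fraction field $\KK$ and contains the
coefficients of the $f_F$. Let $X_B$ be the closure of $X$ in $\PP^{n-1}_B$. The
singular locus of $X_B$ misses the generic fibre $X$, so its image in $\Spec B$
is a proper closed subset. After inverting one element of $B$, the integral
scheme $X_B$ is regular, hence smooth over $k$. The cocycle relations are
identities in the function field, so they hold on $X_B$. By
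Lemma \ref{l:trace}, the class of $(f_F)$ vanishes on $X_B$, and therefore
on $X$.
\end{proof}

Following \cite{CDV20}, call a complex \emph{Gröbner-smoothable} over $\KK$ if it
arises as in Theorem \ref{t:smooth}. Spheres are not acyclic, acyclic graphs are
trees, and $H^q(X,\CO_X)\cong\widetilde H^q(\D;\KK)$ for $q\ge1$ by
Theorem \ref{t:formula}. This gives the next statement, which contains
\cite[Corollary 4.2, Theorem 4.3, Corollary 4.10]{CDV20} and
\cite[Theorem 1.1]{HTVW25}.

\begin{corollary}
Over any field, no triangulated sphere is Gröbner-smoothable, and every
Gröbner-smoothable graph is a tree. An integral nonsingular projective curve with
a square-free initial ideal has genus zero.
\end{corollary}

\begin{remark}
Our argument does not locate a singular point, as
\cite[Lemma 4.1, Theorem 4.9]{CDV20} do. Nor does it address the additional
restriction for lexicographic orders in \cite[Proposition 4.12]{CDV20}.
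\end{remark}

\begin{thebibliography}{HTVW25}

\bibitem[BH93]{BH93} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge
University Press, 1993.

\bibitem[CDV20]{CDV20} A. Constantinescu, E. De Negri, M. Varbaro,
\emph{Singularities and radical initial ideals}, Bull. Lond. Math. Soc. 52
(2020); arXiv:1906.03192.

\bibitem[Cid21]{Cid21} Y. Cid-Ruiz, \emph{Fiber-full modules and a local freeness
criterion for local cohomology modules}, arXiv:2106.07777.

\bibitem[Con00]{Con00} B. Conrad, \emph{Grothendieck duality and base change},
Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[CR11]{CR11} A. Chatzistamatiou, K. Rülling, \emph{Higher direct images
of the structure sheaf in positive characteristic}, Algebra Number Theory 5
(2011).

\bibitem[CV20]{CV20} A. Conca, M. Varbaro, \emph{Square-free Gröbner
degenerations}, Invent. Math. 221 (2020); arXiv:1805.11923.

\bibitem[DJ74]{DJ74} P. Du Bois, P. Jarraud, \emph{Une propriété de commutation
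au changement de base des images directes supérieures du faisceau structural},
C. R. Acad. Sci. Paris Sér. A 279 (1974).

\bibitem[DMN22]{DMN22} A. De Stefani, J. Montaño, L. Núñez-Betancourt,
\emph{Frobenius methods in combinatorics}, arXiv:2203.09902.

\bibitem[FW89]{FW89} R. Fedder, K.-i. Watanabe, \emph{A characterization of
$F$-regularity in terms of $F$-purity}, in: Commutative algebra (Berkeley, 1987),
MSRI Publ. 15, Springer, 1989.

\bibitem[Har66]{Har66} R. Hartshorne, \emph{Residues and duality}, Lecture Notes
in Math. 20, Springer, 1966.

\bibitem[HH11]{HH11} J. Herzog, T. Hibi, \emph{Monomial ideals}, Graduate Texts
in Math. 260, Springer, 2011.

\bibitem[HTVW25]{HTVW25} H. Huang, Y. Tarasova, M. Varbaro, E. Witt,
\emph{Smooth Herzog projective curves}, arXiv:2512.00584.

\bibitem[KK20]{KK20} J. Kollár, S. Kovács, \emph{Deformations of log canonical
and $F$-pure singularities}, Algebr. Geom. 7 (2020).

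\bibitem[Kol18]{Kol18} M. Koley, Ph.D. thesis, Chennai Mathematical Institute,
2018.

\bibitem[KV23]{KV23} M. Koley, M. Varbaro, \emph{Gröbner deformations and
$F$-singularities}, Math. Nachr. 296 (2023).

\bibitem[LT81]{LT81} J. Lipman, B. Teissier, \emph{Pseudo-rational local rings
and a theorem of Briançon-Skoda about integral closures of ideals}, Michigan
Math. J. 28 (1981).

\bibitem[Lyu84]{Lyu84} G. Lyubeznik, \emph{On the local cohomology modules
$H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an
$R$-sequence}, in: Complete intersections (Acireale, 1983), Lecture Notes in
Math. 1092, Springer, 1984.

\bibitem[Ram26]{Ram26} R. Ramkumar, \emph{Hodge theory and Gröbner
degenerations}, arXiv:2610.34641.

\bibitem[Wat83]{Wat83} K.-i. Watanabe, \emph{Rational singularities with
$k^*$-action}, in: Commutative algebra (Trento, 1981), Lecture Notes in Pure and
Appl. Math. 84, Dekker, 1983.

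\end{thebibliography}
\end{document}
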